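\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\kt}{k(t,x,y)}
\newcommand{\kD}{k_D(t,x,y)}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet heat kernel in convex domains]{Uniform asymptotics of the Dirichlet heat kernel\\ in a ball and in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Dirichlet heat kernel of every convex $C^{1,1}$ domain up to a factor $1+O(\sqrt t)$, uniformly in both space variables. It is the Gaussian kernel times the probability that a one-dimensional Brownian bridge does not cross a barrier given by the distance to the boundary along the segment $[x,y]$. The error has the optimal order in time and in the dimension. For a ball this turns the two-sided estimates of Ma{\l}ecki and Serafin into a single asymptotic formula, explicit in terms of Airy functions. We also obtain elementary sharp estimates for a large class of convex domains, and show that estimates of the previously known type cannot hold in all of them.
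\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$, let $D\subsetneq\R^n$ be a convex domain and let $\delta_D$ be the distance to $\partial D$. We write $\kD$ for the heat kernel of the Dirichlet Laplacian in $D$ and $\kt=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ for the Gaussian kernel. We say that $D$ is of class $C^{1,1}_r$ if every point of $\partial D$ lies on the boundary of an open ball of radius $r$ contained in $D$. Every bounded convex $C^{1,1}$ domain has this property for some $r>0$. Let $\xi$ be the real Brownian bridge on $[0,1]$ with $\ex\xi_s\xi_{s'}=2s(1-s')$ for $s\leq s'$, and put
\[
 \Pi(f)=\pr\big(\xi_s\geq-f(s)\text{ for all }s\in[0,1]\big),\qquad
 f_{t,x,y}(s)=\frac{\delta_D((1-s)x+sy)}{\sqrt t}.
\]
Our main result reduces $k_D$ to this one-dimensional quantity.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that for every convex domain $D\subsetneq\R^n$ of class $C^{1,1}_r$, all $x,y\in D$ and all $t>0$,
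\begin{equation}\label{eq:main}
 \left(1-\frac{C_0\,n\sqrt t}{r}\right)\Pi(f_{t,x,y})\,\kt\leq\kD\leq\Pi(f_{t,x,y})\,\kt .
\end{equation}
The upper bound holds in every convex domain.
\end{theorem}

The domain need not be bounded or strictly convex, and the order $n\sqrt t/r$ of the error cannot be improved (Proposition~\ref{prop:rate}). For $t\leq t_0:=(r/(2C_0n))^2$ the two sides of \eqref{eq:main} differ by a factor of at most $2$. If $D$ is bounded and $\lambda_1,\varphi_1$ are its first eigenvalue and eigenfunction, then $\kD$ is comparable to $e^{-\lambda_1t}\varphi_1(x)\varphi_1(y)$ for $t\geq t_0$ (see \cite{DS}), and hence to $e^{-\lambda_1t}k_D(t_0,x,y)$. This gives sharp estimates for all times.

\begin{corollary}\label{cor:global}
If $D$ is a bounded convex $C^{1,1}$ domain, then $\kD$ is comparable to
\[
 \frac{\Pi(f_{t\wedge t_0,x,y})}{(t\wedge t_0)^{n/2}}\exp\left(-\frac{|x-y|^2}{4t}-\lambda_1t\right),\qquad x,y\in D,\quad t>0,
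\]
with constants depending only on $D$.
\end{corollary}

For the kernel $k_1$ of the unit ball $B(0,1)$ the leading term can be computed. Let $\Ai$ and $\Bi$ be the Airy functions and let $\psi_\lambda(z)=\Bi(\lambda)\Ai(\lambda-z)-\Ai(\lambda)\Bi(\lambda-z)$. For $a,b\geq0$ we set $\Phi(a,b,0)=1-e^{-ab}$ and, for $c=\kappa^3>0$,
\begin{equation}\label{eq:Phi}
 \Phi(a,b,c)=2\sqrt\pi\,\kappa\exp\left(\frac{(a-b)^2}{4}-\frac{c(a+b)}{2}-\frac{c^2}{12}\right)
 \int_{\R}e^{\kappa^2\lambda}\frac{\psi_\lambda(\kappa a)\psi_\lambda(\kappa b)}{\Ai(\lambda)^2+\Bi(\lambda)^2}\,d\lambda .
\end{equation}

\begin{theorem}\label{thm:ball}
For every $n\geq1$, all $x,y\in B(0,1)$ and all $t>0$,
\[
 (1-C_0n\sqrt t)\,\Phi(a,b,c)\,\kt\leq k_1(t,x,y)\leq e^{10\sqrt t}\,\Phi(a,b,c)\,\kt,
\]
where
\begin{equation}\label{eq:abc}
 a=\frac{1-|x|^2}{2\sqrt t},\qquad b=\frac{1-|y|^2}{2\sqrt t},\qquad c=\frac{|x-y|^2}{2\sqrt t}.
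\end{equation}
\end{theorem}

If only the order of magnitude is needed, then in many domains $\Pi$ can be replaced by an elementary expression.

\begin{theorem}\label{thm:explicit}
Let $D$ be as in Theorem~\ref{thm:main}. Suppose that there are $N,K\geq1$ such that every segment in $D$ can be cut into at most $N$ subsegments, on each of which $K^{-1}P\leq\delta_D\leq KP$ for some polynomial $P$ of degree at most $N$. Then for $x,y\in D$ and $t\leq t_0$ the kernel $\kD$ is comparable to
\begin{equation}\label{eq:explicit}
 \exp\left(-\frac12\int_0^1\frac{t\,ds}{ts(1-s)+\delta_D((1-s)x+sy)^2}\right)\kt,
\end{equation}
with constants depending only on $N$ and $K$.
\end{theorem}

This covers all bounded convex domains $\{P>0\}$, where $P$ is a polynomial with $\nabla P\neq0$ on the boundary. It also covers the $r$-neighbourhoods of convex polytopes, such as a stadium or a rounded box.

Let us compare these results with earlier work. The estimates of Davies \cite{D} and Zhang \cite{Z} describe the boundary decay of $k_D$ in bounded $C^{1,1}$ domains, but have different constants in the two Gaussian exponents. The bounds of van den Berg \cite{vdB} have the right exponent but not the right boundary decay. Ma{\l}ecki and Serafin \cite{MS} obtained both for the ball. They proved that for $t<T$ the ratio $k_1/k$ is comparable, with constants depending on $n$ and $T$, to
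\begin{equation}\label{eq:MS}
 h(t,x,y)=(1\wedge ab)+(1\wedge ac)(1\wedge bc),
\end{equation}
in the notation \eqref{eq:abc}. This is the theorem we improve, and Remark~\ref{rem:MS} shows how it follows from ours. For estimates of this kind in some Weyl chambers see \cite{St}.

The closest later results are due to Serafin. In \cite{S1} he found the short-time asymptotics of $k_1$ in the two regimes $\rho\to\infty$ and $\rho\to0$, where $\rho=(1-|\frac{x+y}2|)/\sqrt t$. The relative errors there are $O(\rho^{-1/2})$ and $O(\sqrt t+\rho^{1/2})$, respectively. Theorem~\ref{thm:ball} covers both regimes and the whole transition between them, with error $O(\sqrt t)$ throughout. In \cite{S2} he proved that in convex domains of class $C^{1,1}_r$, for $t<T$,
\begin{align}
 \frac{\kD}{\kt}&\leq C\left[\left(1\wedge\frac{\delta_D(x)\delta_D(y)}t\right)+\left(1\wedge\frac{\delta_D(x)\delta_{H_x}(y)}t\right)\left(1\wedge\frac{\delta_D(y)\delta_{H_y}(x)}t\right)\right],\label{eq:Sup}\\
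 \frac{\kD}{\kt}&\geq\frac1C\left(1\wedge\frac{\delta_D(x)(\delta_D(\frac{x+y}2)+\sqrt t)}t\right)\left(1\wedge\frac{\delta_D(y)(\delta_D(\frac{x+y}2)+\sqrt t)}t\right),\label{eq:Slow}
\end{align}
where $H_x\supset D$ is a half-space with $\delta_{H_x}(x)=\delta_D(x)$. He obtained matching bounds for two subclasses of domains, and remarked that elementary sharp estimates for the general case, if they exist, should involve finer geometric information. Already in a stadium neither \eqref{eq:Sup} nor \eqref{eq:Slow} is sharp (Remark~\ref{rem:stadium}).

Theorem~\ref{thm:main} settles the general case: the information needed is the restriction of $\delta_D$ to $[x,y]$. Moreover, the functional $\Pi$ cannot be avoided. In Proposition~\ref{prop:universal} we construct one bounded planar domain in which every positive concave continuous function is a limit of the barriers $f_{t,x,y}$. In that domain no expression of the type \eqref{eq:MS}--\eqref{eq:Slow} is comparable to $k_D/k$.

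The ratio $k_D/k$ is the probability that a Brownian bridge from $x$ to $y$ stays in $D$. We work with this probability directly and use no earlier estimates of $k_D$ in the proofs of the three theorems. The upper bound in \eqref{eq:main} is an instance of Slepian's inequality \cite{Sl}. We need a stronger form of it, which we prove by two-point symmetrization as in \cite{BT,BS}. For the lower bound we observe the bridge in a frame which turns with the normal to $\partial D$. The first-order cost of turning is cancelled by averaging over two opposite rotations, a device borrowed from Pfister's proof of the Mermin--Wagner theorem \cite{Pf}. The second-order cost is controlled by a geometric inequality (Lemma~\ref{lem:geometry}). The link between parabolic barriers and Airy functions is classical, see \cite{G} and especially \cite{ML}, and we claim no novelty for the one-dimensional computation leading to \eqref{eq:Phi}.

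Kac's principle of not feeling the boundary \cite{K} says that $k_D/k\to1$ as $t\to0$ when $x$ and $y$ are fixed. Theorem~\ref{thm:main} is its uniform counterpart: wherever the two points are, to leading order the particle feels only the distance from its straight route to the boundary.

\section{Preliminaries}

\subsection{Notation}
We write $f\lesssim g$ if $f\leq Cg$ with an absolute constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. In particular, these constants do not depend on $n$. We put $\omega(s)=s(1-s)$ and $e_1=(1,0,\dots,0)$, and we denote by $C_+$ the set of strictly positive continuous functions on $[0,1]$.

For fixed $x,y\in D$ let $\gamma(s)=(1-s)x+sy$ and $d(s)=\delta_D(\gamma(s))$. For each $s\in[0,1]$ we choose a point $p_s\in\partial D$ nearest to $\gamma(s)$ and set
\[
 \nu_s=\frac{\gamma(s)-p_s}{d(s)},\qquad \ell_s(u)=\nu_s\cdot(\gamma(u)-p_s),\quad u\in[0,1].
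\]
A hyperplane supporting $D$ at $p_s$ is tangent to $B(\gamma(s),d(s))$, so
\begin{equation}\label{eq:halfspace}
 D\subset\{w:\nu_s\cdot(w-p_s)>0\}.
\end{equation}
Thus $\ell_s$ is affine, $\ell_s\geq d$ and $\ell_s(s)=d(s)$. In particular, $d$ is concave. If $D$ is of class $C^{1,1}_r$, then the inner ball at $p_s$ is tangent to the same hyperplane, and therefore
\begin{equation}\label{eq:innerball}
 B\big(\gamma(s)+(r-d(s))\nu_s,\,r\big)\subset D .
\end{equation}

\subsection{Brownian bridge}
Let $\beta=(\xi,\eta)$, with $\eta$ taking values in $\R^{n-1}$, be the process whose $n$ coordinates are independent copies of $\xi$. For $0=s_0<s_1<\dots<s_{N+1}=1$ the vector $(\beta_{s_1},\dots,\beta_{s_N})$ has the density
\begin{equation}\label{eq:density}
 p(w)=\mathrm{const}\cdot\exp\left(-\sum_{i=0}^N\frac{|w_{i+1}-w_i|^2}{4(s_{i+1}-s_i)}\right),\qquad w_0=w_{N+1}=0 .
\end{equation}
We use the standard representation
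\begin{equation}\label{eq:bridge}
 \kD=\kt\,\pr\big(\gamma(s)+\sqrt t\,\beta_s\in\overline D\text{ for all }s\in[0,1]\big).
\end{equation}
Writing $\overline D$ instead of $D$ does not change the probability, because a path touching $\partial D$ almost surely crosses a supporting hyperplane at once. The reflection principle gives
\begin{equation}\label{eq:affine}
 \Pi\big(a(1-s)+bs\big)=1-e^{-ab},\qquad a,b>0 .
\end{equation}
We also use the Cameron--Martin formula. If $\phi$ is absolutely continuous, $\phi(0)=\phi(1)=0$ and $\phi'\in L^2$, then the law of $\xi+\phi$ has the density
\begin{equation}\label{eq:CM}
 \exp\left(\frac12\int_0^1\phi'\,d\xi-\frac14\int_0^1(\phi')^2ds\right)
\end{equation}
with respect to the law of $\xi$.

For $f\in C_+$ and a closed set $I\subset[0,1]$ let
\[
 G_I(f)=\{\xi_s\geq-f(s)\text{ for all }s\in I\}.
\]
This event may have very small probability. The first lemma shows that conditioning on it nevertheless does not make the bridge large.

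\begin{lemma}\label{lem:moments}
Any two events of the form $G_I(f)$ are nonnegatively correlated. Moreover, if $G=G_I(f)$ and $M=\sup_{0<s<1}|\beta_s|/\omega(s)^{1/3}$, then
\[
 \ex[\xi_s^4\,|\,G]\lesssim\omega(s)^2,\qquad \ex[M^6\,|\,G]\lesssim n^3 .
\]
\end{lemma}

\begin{proof}
The FKG inequality (see \cite{KR}) states that nondecreasing functions are nonnegatively correlated under any probability density on $\R^N$ satisfying $p(w\vee w')p(w\wedge w')\geq p(w)p(w')$. The density \eqref{eq:density} with $n=1$ satisfies this condition, and so does its normalized restriction to a set defined by lower bounds on some coordinates. Refining the partition, we get the first assertion.

Let $F$ be a bounded continuous nondecreasing functional on $C[0,1]$ and let $0<\varepsilon\leq\min f$. We apply the inequality first to $F$ and $G$, and then, conditionally on $G$, to $F$ and $\{\min\xi\geq-\varepsilon\}\subset G$. After the same passage to the limit we obtain
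\[
 \ex F(\xi)\leq\ex[F(\xi)\,|\,G]\leq\ex[F(\xi)\,|\,\min\xi\geq-\varepsilon].
\]
As $\varepsilon\to0$, the last conditional law converges weakly to the law of the Brownian excursion \cite{DIM}, that is, of the norm of a three-dimensional bridge. So, given $G$, the process $\xi^+$ is stochastically dominated by this norm, and $\xi^-$ by the negative part of an unconditioned bridge.

For an unconditioned bridge we have $\ex\xi_s^4=12\omega(s)^2$, and $\sup|\xi|/\omega^{1/3}$ has all moments, as does the $1/3$-H\"older norm of $\xi$. By truncation and monotone convergence we get the first bound and $\ex[\sup\xi^6/\omega^2\,|\,G]\lesssim1$. The other coordinates of $\beta$ are independent of $G$, and $M^2$ is at most the sum of the $n$ corresponding one-dimensional quantities. Minkowski's inequality in $L^3$ ends the proof.
\end{proof}

The next lemma will account for the difference between a half-space and an inner ball.

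\begin{lemma}\label{lem:curvature}
Let $G=G_I(f)$, $r>0$ and
\[
 G'=\big\{-f(s)+|\eta_s|^2/r\leq\xi_s\leq r/2\text{ for all }s\in I\big\}\subset G.
\]
Then $\pr(G\setminus G')\lesssim\frac nr\,\pr(G)$.
\end{lemma}

\begin{proof}
Let $\phi=\omega^{2/3}$. Then $\phi'\in L^2$, $|\phi''|\lesssim\omega^{-4/3}$ and $\int\phi'd\xi=-\int\phi''\xi\,ds$ almost surely. By Lemma~\ref{lem:moments},
\[
 \ex\left[\,\left|\int_0^1\phi'd\xi\right|\;\middle|\;G\right]\lesssim\int_0^1\omega^{-5/6}ds<\infty .
\]
Formula \eqref{eq:CM} and Jensen's inequality give $\pr(\xi-\varepsilon\phi\geq-f\text{ on }I)\geq e^{-C(\varepsilon+\varepsilon^2)}\pr(G)$. Consequently, for every $\varepsilon\geq0$,
\[
 \pr(\xi\geq-f+\varepsilon\phi\text{ on }I)\geq(1-C'\varepsilon)\pr(G).
\]
We use this conditionally on $\eta$ with $\varepsilon=r^{-1}\sup|\eta|^2/\phi$, for which $\ex\varepsilon\lesssim n/r$. It remains to note that $\pr(\max\xi>r/2\,|\,G)\lesssim1/r$, by Lemma~\ref{lem:moments} with $n=1$.
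\end{proof}

The last lemma of this section allows us to replace $\delta_D$ by a defining function of the domain. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:square}
The functional $\Pi$ is continuous on $C_+$ in the supremum norm, and
\[
 \Pi(f+\varepsilon f^2)\leq e^{5\varepsilon}\,\Pi(f),\qquad f\in C_+,\quad\varepsilon\geq0 .
\]
\end{lemma}

\begin{proof}
Gaussian measures are log-concave \cite{Pr}, so $\log\Pi$ is concave on the open convex set $C_+\subset C[0,1]$. It is nondecreasing and, by \eqref{eq:affine}, locally bounded. Hence it is continuous and has a supergradient at $f$. That is, there is a finite signed measure $\mu$ on $[0,1]$ with
\begin{equation}\label{eq:supergradient}
 \log\Pi(g)\leq\log\Pi(f)+\int(g-f)\,d\mu,\qquad g\in C_+ .
\end{equation}
By monotonicity $\mu\geq0$. For a constant $L>0$, Lemma~\ref{lem:moments} and \eqref{eq:affine} give $\Pi(f\wedge L)\geq(1-e^{-L^2})\Pi(f)$. Taking $g=f\wedge L$ we get $\int(f-L)^+d\mu\leq-\log(1-e^{-L^2})$. Integration in $L$ yields
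\[
 \int f^2d\mu\leq-2\int_0^\infty\log(1-e^{-L^2})\,dL=\sqrt\pi\,\zeta(3/2)<5 .
\]
Now take $g=f+\varepsilon f^2$ in \eqref{eq:supergradient}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is invariant under scaling, so in Sections~\ref{sec:upper} and~\ref{sec:lower} we take $t=1$. We also assume $n\geq2$, since replacing $D$ by $D\times\R$ changes neither $k_D/k$, nor $d$, nor $r$. In these two sections we write
\[
 G_I=G_I(d),\qquad S_I=\{\gamma(s)+\beta_s\in\overline D\text{ for all }s\in I\},
\]
and we omit the index when $I=[0,1]$. By \eqref{eq:bridge}, we have to show that
\begin{equation}\label{eq:goal}
 0\leq\pr(G)-\pr(S)\lesssim\frac nr\,\pr(G).
\end{equation}
\end{remark}

\section{Upper bounds}\label{sec:upper}

For a closed set $I\subset[0,1]$ and an event $E\in\sigma(|\beta_s|:0\leq s\leq1)$ we put
\[
 \Delta_I(E)=\pr(G_I\cap E)-\pr(S_I\cap E).
\]
The upper bound in Theorem~\ref{thm:main} says that $\Delta(\Omega)\geq0$, where $\Omega$ is the whole probability space. We prove more, because the stronger statement is needed for the lower bound.

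\begin{proposition}\label{prop:upper}
If $D$ is convex, then $\Delta_I(E)\geq0$ for all $I$ and $E$ as above.
\end{proposition}

\begin{proof}
By continuity of paths we may assume that $I$ is a finite subset of $(0,1)$. By the monotone class theorem we may also assume that $E$ depends on finitely many times in $(0,1)$. Let $s_1<\dots<s_N$ be all the times involved. Put $d_i=d(s_i)$ if $s_i\in I$ and $d_i=\infty$ otherwise. For unit vectors $\theta_1,\dots,\theta_N$ define
\[
 \Psi(\theta)=\pr\big(E\cap\{\theta_i\cdot\beta_{s_i}\geq-d_i\text{ for all }i\}\big).
\]
By \eqref{eq:halfspace} we have $\pr(S_I\cap E)\leq\Psi(\nu_{s_1},\dots,\nu_{s_N})$, while $\pr(G_I\cap E)=\Psi(e_1,\dots,e_1)$. It is therefore enough to show that the continuous function $\Psi$ attains its maximum at $(e_1,\dots,e_1)$. By \eqref{eq:density},
\[
 \Psi(\theta)=\int F(|w_1|,\dots,|w_N|)\prod_{i=1}^{N-1}e^{c_iw_i\cdot w_{i+1}}\prod_{i=1}^N\mathbf 1\{\theta_i\cdot w_i\geq-d_i\}\,dw
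\]
for some $F\geq0$ and $c_i>0$.

Among the maximizers of $\Psi$ choose $\theta$ with the largest value of $\sum_ie_1\cdot\theta_i$, and suppose that $\theta_j\neq e_1$ for some $j$. Let $H=\{w:w\cdot(e_1-\theta_j)\geq0\}$ and let $\sigma$ be the reflection in $\partial H$. For $w\in H$ write $w^{+1}=w$ and $w^{-1}=\sigma w$. If $w_1,\dots,w_N\in H$ and $\epsilon\in\{-1,1\}^N$, then
\[
 e^{c_iw_i^{\epsilon_i}\cdot w_{i+1}^{\epsilon_{i+1}}}=\alpha_i+\alpha_i'\epsilon_i\epsilon_{i+1},\qquad
 \mathbf 1\{\theta_i\cdot w_i^{\epsilon_i}\geq-d_i\}=u_i+v_i\epsilon_i,
\]
with coefficients independent of $\epsilon$ and $\alpha_i,u_i\geq0$. Since $w\cdot w'\geq w\cdot\sigma w'$ for $w,w'\in H$, we have $\alpha_i'\geq0$, and $v_i\geq0$ whenever $\theta_i\in H$. Replacing $\theta_i$ by $\sigma\theta_i$ changes only the sign of $v_i$. Now
\[
 \Psi(\theta)=\int_{H^N}F(|w_1|,\dots,|w_N|)\sum_\epsilon\prod_{i=1}^{N-1}(\alpha_i+\alpha_i'\epsilon_i\epsilon_{i+1})\prod_{i=1}^N(u_i+v_i\epsilon_i)\,dw .
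\]
Every monomial in $\epsilon$ sums to $0$ or $2^N$, so the sum over $\epsilon$ is a polynomial in $v_1,\dots,v_N$ with nonnegative coefficients. Reflect all those $\theta_i$ which lie outside $H$, among them $\theta_j$. This replaces each $v_i$ by $|v_i|$, so it does not decrease $\Psi$. It strictly increases $\sum_ie_1\cdot\theta_i$, because $e_1$ is an interior point of $H$. This contradicts the choice of $\theta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $D$ is convex and of class $C^{1,1}_r$. We first show that the normal $\nu_s$ cannot turn quickly while the segment is close to the boundary. The bound does not depend on $|x-y|$, and no restriction is placed on $d$ between the chosen times.

\begin{lemma}\label{lem:geometry}
Let $L\leq r/2$ and let $0<s_1<\dots<s_N<1$ satisfy $d(s_i)\leq L$ for all $i$. Then
\[
 \sum_{i=1}^{N-1}\frac{1-\nu_{s_i}\cdot\nu_{s_{i+1}}}{s_{i+1}-s_i}\sqrt{\omega(s_i)\omega(s_{i+1})}\leq\frac{4L}r .
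\]
\end{lemma}

\begin{proof}
The inner ball \eqref{eq:innerball} at time $u$ lies in the half-space \eqref{eq:halfspace} at time $s$. This means that $\ell_s(u)+(r-d(u))\,\nu_s\cdot\nu_u\geq r$, or equivalently
\begin{equation}\label{eq:turn}
 (r-d(u))(1-\nu_s\cdot\nu_u)\leq\ell_s(u)-d(u).
\end{equation}
Denote the $i$-th term of the sum by $T_i$. Write $s=s_i$, $s'=s_{i+1}$ and
\[
 A=\ell_{s'}(s)-d(s)\geq0,\qquad B=\ell_s(s')-d(s')\geq0 .
\]
Using \eqref{eq:turn} in both orders, we get
\begin{equation}\label{eq:Ti}
 T_i\leq\frac2r\,(A\wedge B)\,\frac{\sqrt{\omega(s)\omega(s')}}{s'-s}.
\end{equation}
We estimate the right-hand side in two ways.

First, $\ell_{s'}(1)\geq0$ gives $\ell_{s'}(s)\leq\frac{1-s}{1-s'}d(s')$, and concavity gives $d(s)\geq\frac s{s'}d(s')$. Hence $A\leq L(s'-s)/\omega(s')$ and, symmetrically, $B\leq L(s'-s)/\omega(s)$. Since $A\wedge B\leq\sqrt{AB}$, we obtain
\begin{equation}\label{eq:single}
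 T_i\leq2L/r .
\end{equation}

Second, put $a_i=\ell_{s_i}(0)>0$ and $b_i=\ell_{s_i}(1)>0$. The affine function $\ell_{s'}-\ell_s$ equals $A$ at $s$ and $-B$ at $s'$, so
\[
 a_{i+1}-a_i=\frac{As'+Bs}{s'-s},\qquad b_i-b_{i+1}=\frac{A(1-s')+B(1-s)}{s'-s}.
\]
Thus $(a_i)$ is nondecreasing and $(b_i)$ is nonincreasing. Both $s+s'$ and $(1-s)+(1-s')$ are at least $2\sqrt{\omega(s)\omega(s')}$, so \eqref{eq:Ti} yields
\[
 rT_i\leq(a_{i+1}-a_i)\wedge(b_i-b_{i+1}).
\]
By telescoping, the terms with $a_{i+1}\leq L$ contribute at most $L/r$, and so do the terms with $b_i\leq L$. Since $a_i\wedge b_i\leq\ell_{s_i}(s_i)\leq L$, any remaining index satisfies $a_i\leq L<a_{i+1}$. There is at most one such index, and we apply \eqref{eq:single} to it.
\end{proof}

Next we estimate the cost of passing to a moving frame. Let $J=\mathrm{diag}(1,-1,\dots,-1)$.

\begin{lemma}\label{lem:rotation}
Let $0<s_1<\dots<s_N<1$. There are orthogonal matrices $O_i$ with $O_ie_1=\nu_{s_i}$, and orthogonal projections $P_i$ onto two-dimensional subspaces containing $e_1$, with the following property. If a Borel set $A\subset(\R^n)^N$ is invariant under $(w_i)\mapsto(Jw_i)$, then
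\[
 \pr\big((O_i^T\beta_{s_i})_i\in A\big)\geq\ex\big[e^{-Q};(\beta_{s_i})_i\in A\big],\qquad
 Q=\sum_{i=1}^{N-1}\frac{1-\nu_{s_i}\cdot\nu_{s_{i+1}}}{2(s_{i+1}-s_i)}\,|P_i\beta_{s_i}|\,|P_i\beta_{s_{i+1}}| .
\]
\end{lemma}

\begin{proof}
Take any orthogonal $O_1$ with $O_1e_1=\nu_{s_1}$. Given $O_i$, choose a two-dimensional subspace containing $e_1$ and $O_i^T\nu_{s_{i+1}}$, and let $P_i$ be the projection onto it. Let $R_i$ be the rotation of this plane which takes $e_1$ to $O_i^T\nu_{s_{i+1}}$, extended by the identity on the orthogonal complement. Put $O_{i+1}=O_iR_i$. The cosine of the angle of $R_i$ is $\nu_{s_i}\cdot\nu_{s_{i+1}}$, and $J$ acts on the plane as a reflection. Hence
\begin{equation}\label{eq:R}
 JR_iJ=R_i^{-1},\qquad \mathrm{Id}-\tfrac12(R_i+R_i^{-1})=(1-\nu_{s_i}\cdot\nu_{s_{i+1}})P_i .
\end{equation}
We have $|O_{i+1}w_{i+1}-O_iw_i|^2=|w_{i+1}-w_i|^2+2w_i\cdot(\mathrm{Id}-R_i)w_{i+1}$. So, by \eqref{eq:density}, the density of $(O_i^T\beta_{s_i})_i$ is $p(w)e^{-\Lambda(w)}$, where
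\[
 \Lambda(w)=\sum_{i=1}^{N-1}\frac{w_i\cdot(\mathrm{Id}-R_i)w_{i+1}}{2(s_{i+1}-s_i)} .
\]
Both $p$ and $A$ are invariant under $J$, and thus
\[
 \int_Ap\,e^{-\Lambda}dw=\int_Ap(w)\,\frac{e^{-\Lambda(w)}+e^{-\Lambda(Jw)}}2\,dw\geq\int_Ap(w)\exp\left(-\frac{\Lambda(w)+\Lambda(Jw)}2\right)dw .
\]
The assertion follows from \eqref{eq:R} and $w_i\cdot P_iw_{i+1}\leq|P_iw_i||P_iw_{i+1}|$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $0<L\leq r/2$, $I=\{s\in[0,1]:d(s)\leq L\}$ and $E\in\sigma(|\beta_s|:s\in I)$. Then
\[
 \Delta_I(E)\lesssim\frac{n+L\,\pr(E\,|\,G_I)^{1/2}}r\,\pr(G_I).
\]
\end{proposition}

\begin{proof}
By approximation in probability we may assume that $E$ depends on finitely many times in $I\cap(0,1)$. Let $T=\{s_1<\dots<s_N\}\subset I\cap(0,1)$ contain these times. Let $A$ be the set of all $(w_i)$, $w_i=(u_i,z_i)\in\R\times\R^{n-1}$, such that the norms $|w_i|$ satisfy the condition defining $E$ and
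\[
 -d(s_i)+|z_i|^2/r\leq u_i\leq r/2,\qquad i=1,\dots,N .
\]
This set is invariant under $J$. For $w\in A$ the number $v_i=u_i+d(s_i)$ lies in $[0,r]$ and $|z_i|^2\leq rv_i$. Therefore
\[
 |O_iw_i-(r-d(s_i))\nu_{s_i}|^2=(r-v_i)^2+|z_i|^2\leq r^2-v_i(r-v_i)\leq r^2 ,
\]
and \eqref{eq:innerball} gives $\gamma(s_i)+O_iw_i\in\overline D$. Since the $O_i$ preserve norms, it follows that $\{(O_i^T\beta_{s_i})_i\in A\}\subset S_T\cap E$. On the other hand, $\{(\beta_{s_i})_i\in A\}\supset G'\cap E$, where $G'$ is the event of Lemma~\ref{lem:curvature} with $f=d$. Lemma~\ref{lem:rotation} now yields
\[
 \pr(S_T\cap E)\geq\ex[e^{-Q};G'\cap E]\geq\pr(G_I\cap E)-\pr(G_I\setminus G')-\ex[Q;G_I\cap E].
\]
By Lemma~\ref{lem:curvature}, $\pr(G_I\setminus G')\lesssim\frac nr\pr(G_I)$. Further, $|P_i\beta_s|^2$ is the sum of $\xi_s^2$ and the square of a real bridge independent of $\xi$. Lemma~\ref{lem:moments} thus gives $\ex[|P_i\beta_s|^4\,|\,G_I]\lesssim\omega(s)^2$. By the Minkowski and Cauchy--Schwarz inequalities and Lemma~\ref{lem:geometry} we get $\ex[Q^2\,|\,G_I]^{1/2}\lesssim L/r$, and so
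\[
 \ex[Q;G_I\cap E]\lesssim\frac Lr\,\pr(E\,|\,G_I)^{1/2}\,\pr(G_I).
\]
These bounds do not depend on $T$. When $T$ increases to a dense subset of $I\cap(0,1)$, the events $S_T$ decrease to $S_I$, and the assertion follows.
\end{proof}

With $L=\max d$ the proposition gives a relative error of order $(n+\max d)/r$. It remains to remove the dependence on $\max d$, and here we use the full strength of Proposition~\ref{prop:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in \eqref{eq:goal} follows from Proposition~\ref{prop:upper}. For the second, let $m=\max d$ and $L=C_1n$, where the absolute constant $C_1\geq2$ is chosen below. We may assume that $L\leq r/2$, since otherwise the inequality is trivial. If $m\leq L$, it is Proposition~\ref{prop:lower} with $E=\Omega$. So let $m>L$ and put
\[
 I=\{s:d(s)\leq L\},\qquad E=\{|\beta_s|\leq d(s)\text{ for all }s\in[0,1]\setminus I\}.
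\]
By concavity $d\geq m\omega$, so outside $I$ we have $d\geq L^{2/3}(m\omega)^{1/3}$. Hence $E^c\subset\{M\geq L^{2/3}m^{1/3}\}$. By Lemma~\ref{lem:moments}, the probability of this event given $G$, or given $G_I$, is at most $Cn^3/(L^4m^2)$. If $C_1$ is large enough, we obtain
\begin{equation}\label{eq:Ec}
 \pr(E^c\,|\,G)\leq m^{-2},\qquad\pr(E^c\,|\,G_I)\leq m^{-2}\leq\tfrac14 .
\end{equation}
We estimate the two terms of $\pr(G)-\pr(S)=\Delta(E)+\Delta(E^c)$ separately.

On $E$ the constraints at times outside $I$ hold automatically, that is, $G\cap E=G_I\cap E$ and $S\cap E=S_I\cap E$. Together with \eqref{eq:Ec} this gives $\pr(G_I)\leq2\pr(G)$. By Proposition~\ref{prop:upper} we have $\Delta_I(E^c)\geq0$. Applying Proposition~\ref{prop:lower} to the event $\Omega$, we get
\[
 \Delta(E)=\Delta_I(E)\leq\Delta_I(\Omega)\lesssim\frac{n+L}r\,\pr(G_I)\lesssim\frac nr\,\pr(G).
\]

If $m\leq r/2$, then Proposition~\ref{prop:lower} with $m$ in place of $L$, together with \eqref{eq:Ec}, gives
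\[
 \Delta(E^c)\lesssim\frac{n+m\cdot m^{-1}}r\,\pr(G)\lesssim\frac nr\,\pr(G).
\]
If $m>r/2$, then $\Delta(E^c)\leq\pr(G\cap E^c)\leq m^{-1}\pr(G)\leq\frac2r\pr(G)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Explicit formulas}

\subsection{The ball}
We first identify $\Phi$ as the value of $\Pi$ on a parabola (compare \cite{G,ML}).

\begin{lemma}\label{lem:Airy}
For $a,b>0$ and $c\geq0$ we have $\Pi\big(a(1-s)+bs+c\,\omega(s)\big)=\Phi(a,b,c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:affine} we may assume that $c=\kappa^3>0$. The function $\psi_\lambda$ solves $\psi''=(\lambda-z)\psi$ with $\psi(0)=0$ and $\psi'(0)=1/\pi$. By Gronwall's inequality, $|\psi_\lambda|+|\psi_\lambda'|\leq Ce^{C\sqrt{|\lambda|}}$ on any bounded interval, with $C$ depending on the interval. Moreover, $\Ai(\lambda)^2+\Bi(\lambda)^2\gtrsim(1+|\lambda|)^{-1/2}\exp((\lambda^+)^{3/2})$. So the integral in \eqref{eq:Phi} and its derivative in $b$ converge locally uniformly in $a,b\geq0$ and $c>0$.

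Let $Z_s=a(1-s)+bs+\xi_s$. By \eqref{eq:CM} with $\phi=c\,\omega$, the probability in question equals
\begin{equation}\label{eq:FK}
 \ex\left[e^{c\int_0^1\xi_sds-c^2/12};\,\min Z\geq0\right]
 =2\sqrt\pi\exp\left(\frac{(a-b)^2}4-\frac{c(a+b)}2-\frac{c^2}{12}\right)V(a,b),
\end{equation}
where
\[
 V(a,b)=(4\pi)^{-1/2}e^{-(a-b)^2/4}\,\ex\left[e^{c\int_0^1Z_sds};\,\min Z\geq0\right].
\]
This is the Feynman--Kac kernel of $e^{-H_c}$, where $H_c=-\partial_z^2-cz$ on $(0,\infty)$ with the Dirichlet condition at $0$. As $H_c$ is not bounded below, let us justify this. The operator is in the limit point case at infinity, so the compactly supported functions in its domain form a core. Hence the operators $H^{(j)}=-\partial_z^2-c(z\wedge j)$ converge to $H_c$ in the strong resolvent sense, and the spectral measures of any $u\in C_c(0,\infty)$ converge weakly. The Feynman--Kac formula for bounded potentials shows that $\sup_j\langle u,e^{-2H^{(j)}}u\rangle<\infty$. By uniform integrability, $\langle u,e^{-H^{(j)}}u\rangle\to\langle u,e^{-H_c}u\rangle$. The kernels of $e^{-H^{(j)}}$ increase to $V$, which proves the claim.

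We now use the Weyl--Titchmarsh expansion \cite[Chapter~9]{T} for $H_1$. Let $W=\Bi+i\Ai$, so that $W(-z)\sim\pi^{-1/2}z^{-1/4}\exp(\frac{2i}3z^{3/2}+\frac{i\pi}4)$. For $\operatorname{Im}\zeta>0$ the square integrable solution of $-u''-zu=\zeta u$ is $W(-\zeta-z)$, and the Weyl function is $m(\zeta)=-W'(-\zeta)/W(-\zeta)$. It extends continuously to the real line. Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, the spectral density at $\zeta=-\lambda$ is
\[
 \frac1\pi\operatorname{Im}m(-\lambda)=\frac1{\pi^2(\Ai(\lambda)^2+\Bi(\lambda)^2)} .
\]
The solution with $u(0)=0$ and $u'(0)=1$ is $\pi\psi_\lambda$. The dilation $z\mapsto\kappa z$ turns $H_c$ into $\kappa^2H_1$, and therefore
\[
 V(a,b)=\kappa\int_\R e^{\kappa^2\lambda}\frac{\psi_\lambda(\kappa a)\psi_\lambda(\kappa b)}{\Ai(\lambda)^2+\Bi(\lambda)^2}\,d\lambda .
\]
The identity holds pointwise because both sides are continuous and symmetric. It remains to insert it into \eqref{eq:FK}.
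\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We have $d=1-|\gamma|$ and
\[
 f(s):=\frac{1-|\gamma(s)|^2}{2\sqrt t}=a(1-s)+bs+c\,\omega(s).
\]
Since $\sqrt tf=d-d^2/2\geq d/2$, it follows that $f\leq f_{t,x,y}\leq f+2\sqrt tf^2$. Lemmas~\ref{lem:square} and~\ref{lem:Airy} give $\Phi(a,b,c)\leq\Pi(f_{t,x,y})\leq e^{10\sqrt t}\Phi(a,b,c)$, and we apply Theorem~\ref{thm:main} with $r=1$.
\end{proof}

The joint density $q_x(t,z)$ of the exit time and exit place from the ball is the inward normal derivative of $k_1(t,x,\cdot)$ at $z$ (see \cite{H}). We divide the bounds of Theorem~\ref{thm:ball} by $1-|y|$ and let $y\to z$ along the radius. This sharpens the corresponding corollaries of \cite{MS,S1}.

\begin{corollary}
For $|x|<1$, $|z|=1$ and $t\leq1$ we have, with an absolute implied constant,
\[
 q_x(t,z)=\big(1+O(n\sqrt t)\big)\,\frac{k(t,x,z)}{\sqrt t}\,\frac{\partial\Phi}{\partial b}\left(\frac{1-|x|^2}{2\sqrt t},\,0,\,\frac{|x-z|^2}{2\sqrt t}\right).
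\]
\end{corollary}

\subsection{Elementary estimates}
The quantity
\[
 \cE(f)=\int_0^1\left(\frac{f(s)}{\sqrt{\omega(s)}}\wedge\frac{\sqrt{\omega(s)}}{f(s)}\right)\frac{ds}{\omega(s)}
\]
measures the number of scales on which the barrier is comparable to the typical size of the bridge. In the next proof we pass to the Ornstein--Uhlenbeck process, which is the usual approach to such barriers (see \cite{B,U}).

\begin{proposition}\label{prop:explicit}
For every concave $f\in C_+$,
\[
 \left|\log\Pi(f)+\frac12\int_0^1\frac{ds}{\omega(s)+f(s)^2}\right|\lesssim\cE(f).
\]
\end{proposition}

\begin{proof}
Put $v=\frac12\log\frac s{1-s}$, so that $dv=ds/(2\omega)$, and let $U_v=\xi_s/\sqrt{2\omega(s)}$ and $g(v)=f(s)/\sqrt{2\omega(s)}$. Then $U$ is the stationary Ornstein--Uhlenbeck process with generator $\partial_z^2-z\partial_z$, and $\Pi(f)=\pr(U\geq-g\text{ on }\R)$. By concavity, $f(s)/s$ is nonincreasing and $f(s)/(1-s)$ is nondecreasing. This means that $\log g$ is $1$-Lipschitz.

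For an integer $j$ let $\varepsilon_j=g(j)\wedge g(j)^{-1}$. We call $j$ \emph{low} if $g(j)\leq1$ and \emph{high} otherwise. The number $N_0$ of low integers is finite, and the Lipschitz property gives
\[
 \sum_j\varepsilon_j\approx\cE(f),\qquad
 \frac12\int_0^1\frac{ds}{\omega+f^2}=\int_\R\frac{dv}{1+2g^2}=N_0+O\Big(\sum_j\varepsilon_j\Big).
\]
It is thus enough to show that $|\log\Pi(f)+N_0|\lesssim\sum_j\varepsilon_j$.

Let $\lambda(\alpha)\geq0$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+z\partial_z$ on $(-\alpha,\infty)$, or equivalently of $-\partial_z^2+(z-\alpha)^2/4-1/2$ on $(0,\infty)$. Since $(z-\alpha)^2\geq(1-\alpha)z^2-\alpha$, comparison with the harmonic oscillator gives $\lambda(\alpha)\geq\frac32\sqrt{1-\alpha}-\frac\alpha4-\frac12$ for $0\leq\alpha<1$. Hence $\lambda(\alpha)\geq1-2\alpha$ for all $\alpha\geq0$. We keep only the constraints $U\geq-e\,g(j)$ on $[j,j+1]$ for low $j$. By the Markov property, their probability is at most the product of the norms of the killed semigroups in the Gaussian $L^2$ space. Therefore
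\[
 \Pi(f)\leq\prod_{j\text{ low}}e^{-\lambda(e\,g(j))}\leq\exp\Big(-N_0+2e\sum_j\varepsilon_j\Big).
\]

For the lower bound we divide $\R$ into the intervals $[j,j+1]$ with $j$ high and the maximal runs of consecutive intervals $[j,j+1]$ with $j$ low. By Lemma~\ref{lem:moments}, $\Pi(f)$ is at least the product of the probabilities that $U\geq-g$ on the individual pieces. For a high $j$ this probability is at least $\pr(\min_{[0,1]}U\geq-g(j)/e)$. The latter is bounded below both by a positive constant and by $1-C\varepsilon_j$, hence by $e^{-C'\varepsilon_j}$. For a run of length $l$ the probability is at least $\pr(\min_{[0,l]}U\geq0)\geq e^{-l}/\pi$. This is the first term of the spectral expansion, which corresponds to the eigenvalue $1$ and the normalized eigenfunction $\sqrt2\,z$. The last integer $j$ of a run satisfies $g(j+1)>1$, so $\varepsilon_j\geq1/e$. There are thus at most $e\sum_j\varepsilon_j$ runs, and $\Pi(f)\geq\exp(-N_0-C\sum_j\varepsilon_j)$.
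\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:explicit} it suffices to bound $\cE(f_{t,x,y})$ in terms of $N$ and $K$. Changing $f$ by a factor between $1/K$ and $K$ changes the integrand of $\cE(f)$ by a factor of at most $K$. So we only need to show that $\cE(|P|)\leq C(N)$ for every nonzero polynomial $P$ of degree at most $N$.

With $u=s/(1-s)=e^{2v}$ we have $P(s)/\sqrt{\omega(s)}=u^{-1/2}R(u)$, where $R$ is a rational function with at most $2N$ zeros and poles in total. Remove those $v$ for which $|\zeta|/2\leq u\leq2|\zeta|$ for some complex zero or pole $\zeta$. They form a set of length at most $2N\log2$. On each of the at most $2N+1$ remaining intervals, every factor $|u-\zeta|$ is within a factor $2$ of $u\vee|\zeta|$. Hence $u^{-1/2}|R(u)|$ is there within a factor $4^N$ of $Ae^{jv}$, for some $A>0$ and some odd integer $j$. Since $\int_\R(Ae^{jv})\wedge(Ae^{jv})^{-1}dv=2/|j|\leq2$, the proof is complete.
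\end{proof}

\begin{remark}\label{rem:MS}
When $\cE(f)$ is bounded, the integral in Proposition~\ref{prop:explicit} changes by a bounded amount if we replace $f$ by a comparable function and the integrand by $\mathbf 1\{f^2\leq\omega\}/\omega$. The parabola of Lemma~\ref{lem:Airy} is comparable to $a+(b+c)s$ on $[0,1/2]$, and symmetrically on $[1/2,1]$. This gives
\[
 \Phi(a,b,c)\approx\big(1\wedge a(1+b+c)\big)\big(1\wedge b(1+a+c)\big).
\]
The product dominates both terms of \eqref{eq:MS}. It is comparable to the first term if $c\leq1+a+b$, and to the second otherwise. In this way Theorem~\ref{thm:ball} and Corollary~\ref{cor:global} recover the main theorem of \cite{MS}.
\end{remark}

\begin{remark}\label{rem:stadium}
Let $D=F+B(0,r)$, where $F$ is a convex polytope of any dimension. In $F$ the function $\delta_D$ is piecewise affine. In $D\setminus F$ it is comparable to $(r^2-\dist(\cdot,F)^2)/r$, which is quadratic on each of finitely many convex cells. So Theorem~\ref{thm:explicit} applies.

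For example, consider the stadium given by $F=[-1,1]\times\{0\}$ and $r=1$. For small $\varepsilon>0$ let $t=\varepsilon^{7/2}$, $x=(-1-\varepsilon,x_2)$ and $y=(1+\varepsilon,x_2)$, with $x_2$ chosen so that $\delta_D(x)=\varepsilon\sqrt t$. Then $f_{t,x,y}\approx\varepsilon+(\varepsilon^{-3/4}\omega\wedge\varepsilon^{1/4})$, and the rule of Remark~\ref{rem:MS} gives $k_D/k\approx\varepsilon$. The bounds \eqref{eq:Sup} and \eqref{eq:Slow} are of order $\varepsilon^{1/2}$ and $\varepsilon^2$, respectively.
\end{remark}

\section{Sharpness}

We first show that the error term in Theorem~\ref{thm:main} has the right order, even in a ball and on the diagonal.

\begin{proposition}\label{prop:rate}
There is an absolute constant $c_0>0$ such that for $n\geq2$, $t\leq n^{-2}$ and $|x|=1-\sqrt t$,
\[
 k_1(t,x,x)\leq(1-c_0n\sqrt t)\,\Pi(f_{t,x,x})\,k(t,x,x).
\]
\end{proposition}

\begin{proof}
We rescale to time $1$, so that the ball has radius $r=t^{-1/2}\geq n$ and $d\equiv1$, and we rotate it so that $\nu_s\equiv e_1$. On $S$ we have $(\xi_s+1-r)^2+|\eta_s|^2\leq r^2$, and hence $\xi_s+1\geq|\eta_s|^2/(2r)$ for all $s$. In particular, $S\subset G$. Let $\tau$ be the time at which $\xi$ attains its minimum. Then
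\[
 G\setminus S\supset\left\{\tfrac13\leq\tau\leq\tfrac23,\ -1\leq\xi_\tau<-1+\tfrac n{9r}\right\}\cap\left\{|\eta_\tau|^2\geq\tfrac{2n}9\right\}.
\]
The pair $(\tau,\xi_\tau)$ has a positive continuous density on $(0,1)\times(-\infty,0)$, so the first event has probability $\gtrsim n/r$. Given $\xi$, the variable $|\eta_\tau|^2$ has the law of $2\omega(\tau)\chi^2_{n-1}$. On the first event, the conditional probability of the second is therefore at least $\pr(\chi^2_{n-1}\geq n-1)\gtrsim1$. Thus $\pr(G)-\pr(S)\gtrsim n/r$.
\end{proof}

Finally, we show that some assumption is needed for estimates of the type \eqref{eq:MS}--\eqref{eq:Slow} to be sharp. These expressions are built from terms $t^\alpha\varphi(x,y)$, $\varphi\geq0$, by finitely many sums, products and minima. Any such expression changes by a bounded factor when $t$ is replaced by $4t$. The ratio $k_D/k$ need not have this property.

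\begin{proposition}\label{prop:universal}
There is a bounded convex domain $D\subset\R^2$ of class $C^{1,1}_1$ with the following properties, where $R=k_D/k$.
\begin{enumerate}
\item[(i)] For every concave $f\in C_+$ there are $t_j\to0$ and $x_j,y_j\in D$ such that $f_{t_j,x_j,y_j}\to f$ uniformly and $R(t_j,x_j,y_j)\to\Pi(f)$.
\item[(ii)] For every $T>0$ the quotient $R(t,x,y)/R(4t,x,y)$ is unbounded on $(0,T)\times D\times D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Bernstein polynomials preserve positivity and concavity. Hence there is a sequence $(f_j)_{j\geq1}$ of polynomials, positive and concave on $[0,1]$, which has every concave $f\in C_+$ as a subsequential uniform limit. Choose $t_j>0$ so small that $4^j\sqrt{t_j}\,|f_j''|\leq1$ and $\sqrt{t_j}(1+f_j)\leq2^{-j}$ on $[0,1]$. Define $\varphi\in C^{1,1}(\R)$ by $\varphi(0)=\varphi'(0)=0$,
\[
 \varphi''(u)=-4^j\sqrt{t_j}\,f_j''(2^ju-1)\quad\text{for }2^{-j}<u<2^{1-j},
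\]
and $\varphi''=0$ outside $[0,1]$. Then $0\leq\varphi''\leq1$, so the open epigraph $D_0$ of $\varphi$ is convex. At each boundary point it contains a tangent translate of the epigraph of $u^2/2$, and so it is of class $C^{1,1}_1$. The set
\[
 D=\{w\in D_0:\delta_{D_0}(w)\geq1,\ |w|\leq10\}+B(0,1)
\]
is bounded, convex and of class $C^{1,1}_1$, and it coincides with $D_0$ in $B(0,9)$.

The function $\varphi(u)+\sqrt{t_j}f_j(2^ju-1)$ is affine on $[2^{-j},2^{1-j}]$, so its graph is a segment $[x_j,y_j]\subset D$. The vertical distance from the point $(1-s)x_j+sy_j$ to the graph of $\varphi$ is $\sqrt{t_j}f_j(s)\leq2^{-j}$. A nearest boundary point thus has abscissa in $[0,3\cdot2^{-j}]$, where $|\varphi'|\leq3\cdot2^{-j}$. Consequently
\[
 (1+9\cdot4^{-j})^{-1/2}f_j\leq f_{t_j,x_j,y_j}\leq f_j .
\]
Passing to a subsequence, we get (i) from Theorem~\ref{thm:main} and the continuity of $\Pi$.

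Along the same subsequence $R(4t_j,x_j,y_j)\to\Pi(f/2)$. So if (ii) were false, there would be a constant $K$ with $\Pi(f)\leq K\Pi(f/2)$ for all concave $f\in C_+$. Consider $f_\varepsilon=\sqrt{\omega+\varepsilon}$. For fixed $A>0$ and $\varepsilon\to0$ we have
\[
 \frac12\int_0^1\frac{ds}{\omega+A^2f_\varepsilon^2}=\frac{\log(1/\varepsilon)}{1+A^2}+O_A(1),\qquad
 \cE(Af_\varepsilon)\leq C\,(A\wedge A^{-1})\log(1/\varepsilon)+O_A(1).
\]
Fix a sufficiently large power $A$ of $2$. By Proposition~\ref{prop:explicit}, for small $\varepsilon$ we have $\Pi(Af_\varepsilon)\geq\varepsilon^{1/3}$ and $\Pi(f_\varepsilon/A)\leq\varepsilon^{2/3}$. This contradicts the inequality $\Pi(Af_\varepsilon)\leq K^{2\log_2A}\,\Pi(f_\varepsilon/A)$.
\end{proof}

\end{document}
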